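# Stability of all traveling shock fronts for the Fornberg–Whitham equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kink-like waves found by Zhou and Tian for the Fornberg–Whitham equation
$$u_t-u_{xxt}+u_x=uu_{xxx}-uu_x+3u_xu_{xx}$$
are defined only on half-lines. Entropy traveling waves that join two different states $A$ and $B$ on the whole line contain a shock, and they exist exactly when $A-B\ge2$. We prove that every one of these fronts is orbitally stable in $L^2$ among entropy solutions. If $A-B>2$, a perturbed solution converges to the shifted front on every right half-line. If $A-B>9/4$, it converges in $L^2(\mathbb R)$. The proof uses an explicit nonlocal Lyapunov functional.

## 1. Introduction

A traveling wave can describe the long-time behavior of a nonlinear equation only if it is stable. Stability of fronts is known for several equations with the Burgers nonlinearity. Shocks of
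$$u_t+uu_x=0$$
are $L^2$-stable up to a shift [1]. Fronts of scalar balance laws with a local source are treated in [2]. For the KdV–Burgers equation
$$u_t+uu_x=\varepsilon u_{xx}-\delta u_{xxx},$$
monotone shocks and a range of oscillatory shocks are $L^2$-contractive up to a shift [3]. For the Burgers–Hilbert equation, piecewise smooth solutions are stable on finite time intervals [4].

We study the Fornberg–Whitham equation [5], also called the Burgers–Poisson equation, in the form
$$u_t+(u^2/2)_x+K'*u=0,\qquad K(x)=\tfrac12e^{-|x|}.\tag{1.1}$$
Applying $1-\partial_x^2$ gives the equation in the abstract. Zhou and Tian [6] obtained its kink-like and antikink-like waves in implicit form. These end at a finite point with infinite slope, so they do not solve the Cauchy problem on the line. Continuous traveling waves were classified in [7]. Fellner and Schmeiser [8] and Hörmann [9] constructed traveling waves with a jump; the construction in [9] covers end states with $A-B>2$. Entropy solutions are studied in [8,10,11]. Deng, Lafortune and Liu [12] recently proved orbital stability of some smooth solitary waves. To our knowledge, stability has not been proved for any discontinuous wave of (1.1).

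We prove it here for all fronts. There are two obstacles. The $L^2$ norm of a perturbation can grow on the right of the shock, where the profile decreases. Also, when $A-B<9/4$, some dispersive waves run away from the shock to the left, so the usual weights increasing away from the shock cannot be used on that side.

We start from relative entropy with a shift [1] and a weight [13]. The new ingredient comes from the fact that the left half-line acts on the right one, through $K$, only by multiples of $e^{-x}$. We put the weight on a transform of the perturbation that annihilates $e^{-x}$. The radiation then drops out of the estimate.

Section 2 states the results, Section 3 proves them, and Section 4 is a short conclusion.

## 2. Main results

An *entropy solution* of (1.1) is a function $u\in C([0,\infty);L^1_{\rm loc})$, bounded on each strip $[0,T]\times\mathbb R$, such that
$$\eta(u)_t+\psi(u)_x+\eta'(u)\,K'*u\le0$$
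for all convex $\eta\in C^2$, where $\psi'(u)=u\eta'(u)$. Every $u_0\in L^\infty$ gives a unique global entropy solution. This follows from Kruzhkov's theorem [14] by a contraction argument, since convolution with $K'$ is bounded on $L^\infty$ and on $L^1(e^{-|x|/2}dx)$.

For $d\ge1$ let
$$Q_\pm(s)=d(d\pm1)\mp\left(d\pm\tfrac13\right)s+\tfrac14s^2.$$
Define $W=W_d$ implicitly, with $v,r\in(0,1)$, by
$$W=d-1+v,\qquad x=-\int_v^1\frac{d-1+s}{s\sqrt{Q_-(s)}}\,ds\qquad(x<0),\tag{2.1}$$
$$W=-d-1+r,\qquad x=\int_r^1\frac{d+1-s}{s\sqrt{Q_+(s)}}\,ds\qquad(x>0).\tag{2.2}$$
For $d=1$, (2.1) gives $W=\frac83\sinh^2\frac{x+L}4$ on $(-L,0)$, where $\cosh\frac L2=\frac74$, and we set $W=0$ for $x\le-L$. Thus $W$ rises from $d-1$ to $d$, jumps to $-d$, and falls to $-d-1$.

**Theorem 1.** *Let $A\ne B$. Equation (1.1) has an entropy solution $\varphi(x-ct)$ with $\varphi(-\infty)=A$ and $\varphi(+\infty)=B$ if and only if*
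$$A-B\ge2,\qquad c=1+\tfrac12(A+B).$$
*Up to translation, $\varphi=c+W_d$ with $d=(A-B)/2$.*

The existence of such waves is known [8,9]. Theorem 1 fixes the profile and shows that the next theorem, our main result, omits no front.

**Theorem 2.** *Let $d\ge1$, $c\in\mathbb R$ and $\varphi=c+W_d$. There are $\varepsilon,C>0$, depending only on $d$, with the following property. Let $u$ be the entropy solution with $u_0\in L^\infty$ and $\|u_0-\varphi\|_{L^2}\le\varepsilon$. Then there is a Lipschitz function $X$, with $X(0)=0$, such that $p(t,x)=u(t,x+ct+X(t))-\varphi(x)$ satisfies*
$$\sup_{t\ge0}\|p(t)\|_{L^2(\mathbb R)}^2+\int_0^\infty X'(t)^2\,dt\le C\|u_0-\varphi\|_{L^2(\mathbb R)}^2.\tag{2.3}$$
*Moreover, as $t\to\infty$:*

1. *$p(t)\to0$ in $L^2(0,\infty)$;*
2. *if $d>1$, then $p(t)\to0$ in $L^2(-N,\infty)$ for every $N$;*
3. *if $d>9/8$, then $p(t)\to0$ in $L^2(\mathbb R)$.*

The perturbation need not be small in $L^\infty$ or have bounded variation, and it may contain further shocks. The number $9/8$ comes from the group velocity at the left state. Relative to the front, this velocity is $d-1+(1-\omega^2)/(1+\omega^2)^2$ at wave number $\omega$, and its minimum is $d-9/8$.

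In the notation of [6], $d=\sqrt{(c-1)^2-2g}$, $A=\varphi_0^+$ and $B=\varphi_0^-$. The range $d\ge1$ is $g\le g_2(c)$. The right half of the front is the part of the antikink-like wave $\varphi_2$ lying below $c-d$.

**Example 1.** The data $c=1$, $g=-4$ of [6] give $d=2\sqrt2$. The front joins $2\sqrt2$ to $-2\sqrt2$ and jumps from $1+2\sqrt2$ to $1-2\sqrt2$. By Theorem 2 it is asymptotically stable in $L^2(\mathbb R)$, up to a shift.

## 3. Proof of main results

Replacing $u$ by $u(t,x+ct)-c$, we assume $c=0$. Constants $C$ depend only on $d$. We write $W'$ for the pointwise derivative on $x\ne0$, and $\|\cdot\|$ for an $L^2$ norm.

We use Oleinik's estimate in the following form (compare [10]). If $|u|\le M$ on $[t_0,t]\times\mathbb R$, then
$$u_x(t,\cdot)\le (t-t_0)^{-1}+\sqrt{2M}.\tag{3.1}$$
Indeed, the source $-K'*u$ has $x$-derivative $u-K*u\le2M$. With the source held fixed, the right side of (3.1) is therefore a supersolution of the equation for $u_x$ in the viscous approximation.

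### 3.1. The profile

**Proof of Theorem 1.** Let $W$ be a stationary entropy solution with distinct limits, and put $V=K*W\in C^1$. Then $W^2/2+V=\Gamma$ is constant. Both limits solve $w^2/2+w=\Gamma$, so they are $-1\pm d$ with $d>0$ and $\Gamma=(d^2-1)/2$. This gives the formula for the speed. Set
$$G(w)=\tfrac13w^3+\tfrac12\left(\Gamma-\tfrac12w^2\right)^2,\qquad J=G(W)-\tfrac12V'^2.$$
Then $G'(w)=\frac12w(w+1-d)(w+1+d)$ and $G(d-1)-G(-d-1)=\frac23d^3$. Since $V-V''=W$, we have $J'=(W^3/3)'+WV'$, which is nonpositive by the entropy inequality.

The function $W^2$ is $C^1$. By (3.1), each discontinuity of $W$ is therefore a jump from some $m>0$ to $-m$, at which $J$ drops by $\frac23m^3$. At a zero of $W$, the function $V$ is maximal, so $J=G(0)$. There is a zero between any two jumps, so there are at most two jumps. On an interval without jumps, $J$ is continuous and is locally constant off the zeros of $W$. Hence it is constant there.

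It follows that $W(-\infty)=d-1$, that $W(+\infty)=-d-1$, and that there is a first jump, which we place at $0$. On $x<0$ we have $G(W)\ge G(d-1)$, and $W(0-)>0$. This is impossible if $d<1$, because then $d-1<0$ is a strict local maximum of $G$.

If $d\ge1$, then $G(d-1)\le G(0)$, so $J<G(0)$ on $x>0$. Thus there is no second jump, and $m=d$. Finally $V'=-WW'$ gives
$$(WW')^2=v^2Q_-(v)\quad(x<0),\qquad (WW')^2=r^2Q_+(r)\quad(x>0).$$
On $x<0$, the derivative $W'$ cannot vanish where $W>d-1$. The limit at $-\infty$ then forces (2.1). For $d=1$ it also forces $W=0$ on $x\le-L$, since $G<G(0)$ just below $0$. Continuity of $V'$ fixes the sign of $W'(0+)$ and gives (2.2).

Conversely, let $W$ be given by (2.1)–(2.2). Since $Q_\pm(1)=d^2-\frac1{12}$, the function $W^2$ is $C^1$ and
$$(W^2/2)''=W^2/2+W-\Gamma.\tag{3.2}$$
Hence $W^2/2+K*W=\Gamma$. The only jump is downward, so $W$ is an entropy solution. ∎

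Note that $|W'|\le Ce^{-|x|/2}$. On $x>0$ put
$$U=-W=d+1-r,\qquad k=\frac{U'}r=\frac{\sqrt{Q_+(r)}}U,\qquad J_n(x)=\int_0^\infty e^{-nt}U'(x+t)\,dt.$$

**Lemma 1.** *Let $k_0=\sqrt{d/(d+1)}\ge1/\sqrt2$. Then $k_0\le k<1$, $U''\le0$, and*
$$e^{-x}\le r\le e^{-kx},\qquad \frac{k_0r}{n+k_0}\le J_n\le\frac{kr}{n+k}\quad(n=1,2),\tag{3.3}$$
$$U'\le e^{-x}\ \ (x\le1),\qquad U'\le\frac1{ex}\ \ (x\ge1),\qquad (2+6x)U'<3.09,\tag{3.4}$$
$$0.457<J_1(0)\le\tfrac12,\qquad J_2(0)\le\tfrac13,\qquad 2J_1\ge U'\ \ (x\ge1).\tag{3.5}$$

*Proof.* We have $d(k^2)/dr=(d-\frac13)(d+1-\frac r2)U^{-3}>0$. So $k$ decreases in $x$, from $(1-\frac1{12d^2})^{1/2}$ to $k_0$, and $U'=kr$ decreases too. From $r'=-kr$ we get the bounds on $r$ and
$$r(x)e^{-k(x)t}\le r(x+t)\le r(x)e^{-k_0t}.$$
Inserting this in $J_n=r-n\int_0^\infty e^{-nt}r(x+t)\,dt$ proves (3.3).

Maximizing $ke^{-kx}$ over $k\le1$ gives the first two bounds in (3.4). The third follows because $\max(6e^{-2/3},8/e)<3.09$.

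By (3.2), the bounded function $UU'-r(d-\frac r2)$ solves $f-f'=U'$, so it equals $J_1$. Thus $J_1(0)=\sqrt{d^2-1/12}-d+\frac12$, which lies in $(0.457,\frac12]$. The bound on $J_2(0)$ follows from (3.3).

Finally, put $j=J_1/r$. Then $kU=j+d-\frac r2$, and
$$(2j-k)U=\left(2dj-d+\tfrac14\right)+\left(\tfrac12-r\right)\left(2j-\tfrac12\right).$$
By (3.3), $j\ge\sqrt{d(d+1)}-d\ge\frac12-\frac1{8d}$. For $x\ge1$ we also have $r\le e^{-1/\sqrt2}<\frac12$. Both terms are then nonnegative. ∎

### 3.2. The shift and first estimates

Let $X$ be a generalized characteristic starting at $0$, that is, a Filippov solution of $X'=u(t,X)$ [15]. Put $\sigma=X'$ and
$$p(t,x)=u(t,x+X(t))-W(x),\qquad p_\pm=p(t,0\pm),\qquad P^2=p_-^2+p_+^2,\qquad\delta=\|p(t)\|.$$
The traces exist for $t>0$ by (3.1). For almost every $t$, the Rankine–Hugoniot relation and the definition of $X$ give
$$\sigma=\tfrac12(p_-+p_+),\qquad p_--p_+\ge-2d.\tag{3.6}$$
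Let $s=K*p$, so that $2ps_x=(s^2-s_x^2)_x$. On $x\ne0$, the equation and the entropy inequality for $u^2$ become
$$p_t+\left((W-\sigma)p+\tfrac12p^2+s\right)_x=\sigma W',\tag{3.7}$$
$$(p^2)_t+\left((W-\sigma)p^2+\tfrac23p^3+s^2-s_x^2\right)_x\le-W'(p^2-2\sigma p).\tag{3.8}$$
Differential inequalities in $t$ are understood in integrated form. For a Lipschitz weight $\rho\ge0$, (3.8) yields
$$\frac d{dt}\int\rho p^2\le\int\Big[\rho_tp^2+\rho_x\big((W-\sigma)p^2+\tfrac23p^3+s^2-s_x^2\big)-\rho W'(p^2-2\sigma p)\Big]+\rho(t,0)\mathcal B.\tag{3.9}$$
Here, by (3.6),
$$\mathcal B=-(d-\sigma)p_-^2-(d+\sigma)p_+^2-\tfrac23(p_-^3-p_+^3)=-dP^2-\tfrac16(p_--p_+)^3\le-\tfrac d3P^2.\tag{3.10}$$
Taking $\rho=e^{-\lambda|x|}$, applying Gronwall's inequality and letting $\lambda\to0$ shows that $p(t)\in L^2$. Taking $\rho=1$ then gives
$$(\delta^2)'+\tfrac d6P^2\le C\delta^2.\tag{3.11}$$

**Lemma 2.** *Suppose $\delta\le1$ on $[0,T]$. Then for $1\le t\le T$,*
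$$|u|\le C,\qquad u\ge-d-1-C\delta^{2/3},\qquad\sup_{x>0}p\le|p_+|+C\delta^{2/3},\qquad\sup_{|x|\ge1}|p|\le C\delta^{2/3}.$$

*Proof.* If $f'\le m$ and $f(x_0)=a>0$, then $\int_{x_0-a/m}^{x_0}f^2\ge a^3/(3m)$. For negative values the same bound holds on the right of $x_0$. Since $-d-1\le W\le d$, the inequality $u_x(t)\le m$ implies
$$-d-1-(3m\delta^2)^{1/3}\le u(t)\le d+(3m\delta^2)^{1/3}.\tag{3.12}$$
Let $H=\sup_{0<t\le T}\min(t,1)^{1/3}\|u(t)\|_\infty$ and $\tau=\frac12\min(t,1)$. Applying (3.1) on $[t-\tau,t]$ gives $m\le(1+\sqrt{2H})/\tau$. Then (3.12) gives $H\le C(1+H^{1/6})$, so $H\le C$.

Consequently $|u|\le C$ and $u_x\le C$ for $t\ge1$, and $p_x\le C$ on each half-line. The second bound is now (3.12). The third follows by applying the first observation to $p-|p_+|$ on $x>0$. The fourth follows by applying it to $p$, on an interval of length at most $1$. ∎

### 3.3. The Lyapunov functional

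For functions on $(0,\infty)$ define the mutually adjoint operators
$$Rf(x)=\int_0^\infty e^{-t}f(x+t)\,dt,\qquad R^*f(x)=\int_0^xe^{-t}f(x-t)\,dt.$$
Put
$$z=\tfrac12Rp,\qquad h=p-4z.$$
The map $p\mapsto h$ annihilates $e^{-x}$. Since $p=2(z-z')$ and $h=-2(z+z')$,
$$\int_\xi^\infty h^2=\int_\xi^\infty p^2-8z(\xi)^2.\tag{3.13}$$
For $0\le\alpha\le\frac12$, let $b(x)=1+6\int_0^xe^{-\alpha\xi}d\xi$. Let $db$ be the measure $6e^{-\alpha\xi}d\xi$ plus a unit mass at $0$. At this atom, $p$ means $p_+$ and $h$ means $h_+=p_+-4z(0)$. For $\alpha>0$ define
$$\mathcal L=\int_{\mathbb R}p^2+\int_0^\infty bh^2=\int_{\mathbb R}p^2+\int\Big(\int_\xi^\infty h^2\Big)db(\xi).$$
By (3.13), $\delta^2\le\mathcal L\le(2+6/\alpha)\delta^2$.

**Lemma 3.** *We have*
$$\mathcal L'\le-\int_{-\infty}^0W'(p-\sigma)^2+S_\alpha+\mathcal N,\tag{3.14}$$
*where*
$$S_\alpha=\int_0^\infty U'(p-\sigma)^2-dP^2+\int\Xi\,db,$$
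$$\Xi(\xi)=\Big[-Uh^2-2zRh-8zR\big(U'(2z-\sigma)\big)\Big](\xi)+\int_\xi^\infty U'(p^2-2\sigma p),$$
$$\mathcal N=-\tfrac16(p_--p_+)^3+\int\Big[-\sigma p^2+\tfrac23p^3-8z(R-1)\big(\sigma p-\tfrac12p^2\big)\Big]db.$$

*Proof.* Since $\int_{x\ne0}W'=0$, (3.9) gives $(\delta^2)'\le-\int W'(p-\sigma)^2+\mathcal B$.

On $x>0$ put $\zeta=s-z$. Then
$$s_x=z-\zeta,\qquad s^2-s_x^2=4z\zeta,\qquad R\zeta=\tfrac12(z+\zeta).$$
Integrate (3.8) over $(\xi,\infty)$, and apply $R$ to (3.7) using $R\partial_x=R-1$. This gives
$$\frac d{dt}\int_\xi^\infty p^2\le\Big[-(U+\sigma)p^2+\tfrac23p^3+4z\zeta\Big](\xi)+\int_\xi^\infty U'(p^2-2\sigma p),$$
$$2z_t=(R-1)\big((U+\sigma)p-\tfrac12p^2\big)-Rz+\tfrac12(z+\zeta)-\sigma RU'.$$
Now differentiate (3.13). The terms in $\zeta$, which alone depend on the left half-line, cancel. Use the identities $R(Up)=2Uz+2R(U'z)$ and $Rh=2z-4Rz$, and integrate against $db$. ∎

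### 3.4. The quadratic form

Regard $S_\alpha$ as a quadratic form in the independent variables $p_-,p_+\in\mathbb R$ and $p\in L^2(0,\infty)$, with $\sigma=\frac12(p_-+p_+)$.

**Lemma 4.** *For each $d\ge1$ there are $\alpha,c_0>0$ such that*
$$S_\alpha\le-c_0\Big(P^2+\int_0^\infty e^{-\alpha x}p^2\Big).$$

*Proof.* Steps 1–4 treat $\alpha=0$, where $b=1+6x$. Integrals are over $(0,\infty)$.

*Step 1: reduction.* Put
$$\kappa=4z(0),\qquad y=\tfrac12R^*h,\qquad w=R^*y,\qquad q=h-4y.$$
Then $y(0)=w(0)=w'(0)=0$, and
$$z=\tfrac14\kappa e^{-x}-y,\qquad p=\kappa e^{-x}+q,\qquad h=2(y'+y),\qquad q=2(y'-y),\qquad y=w+w'.$$
In particular $\|q\|=\|h\|$. Also
$$Y(x):=\int_{[0,x]}e^{\xi-x}z(\xi)\,db(\xi)=\tfrac14b\kappa e^{-x}-6w.$$
By Fubini's theorem,
$$\int\Xi\,db=-dh_+^2-6\int Uh^2-2\int Yh-8\int YU'(2z-\sigma)+\int bU'(p^2-2\sigma p).$$
Substitute the expressions for $Y$, $z$ and $p$. The terms in $\kappa^2$ and $\kappa\sigma$ in the integrals cancel, leaving
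$$\begin{aligned}\int\Xi\,db={}&-dh_+^2-6\int Uh^2+12\int wh-96\int U'wy+\int bU'q^2\\&+\kappa\int e^{-x}\Big[2U'(bq+2by+12w)-\tfrac12bh\Big]-2\sigma\int U'(bq+24w).\end{aligned}$$
Because $R^*(bh)=2by-12w$, we have
$$bq+2by+12w=(1-R^*)(bh),\qquad bq+24w=(1-2R^*)(bh).$$
Also $q=(1-2R^*)h$, $RU'=J_1$ and $R(U'e^{-x})=e^{-x}J_2$. Adding the remaining terms of $S_0$, we obtain
$$S_0=-\mathcal M+2\int h(\kappa f_1+\sigma f_2)-\mathcal D,\tag{3.15}$$
where
$$\begin{aligned}
\mathcal M&=d\big(P^2+(p_+-\kappa)^2\big)-J_2(0)\kappa^2+2J_1(0)\kappa\sigma-\sigma^2,\\
f_1&=e^{-x}\big[(1+b)U'-(2+b)J_2-\tfrac14b\big],\\
f_2&=(1+b)(2J_1-U'),\\
\mathcal D&=6\int Uh^2-12\int wh+96\int U'wy-\int(1+b)U'q^2.
\end{aligned}$$

*Step 2: the bound on $\mathcal D$.* Write $U=d+\phi$, where $\phi=1-r$. Integration by parts gives
$$\int wh=2\int(w^2-w'^2),\qquad\int U'wy=\int\left(U'-\tfrac12U''\right)w^2,$$
$$\int\phi h^2=4\int\big[\phi y'^2+(\phi-U')w'^2+(\phi-2U'+U'')w^2\big].$$
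Therefore
$$\mathcal D=6d\|h\|^2-\int(2+6x)U'q^2+24\int\big[\phi y'^2+(1+\phi-U')w'^2+(2U'-r-U'')w^2\big].$$
All three coefficients in the last integral are nonnegative by Lemma 1. With (3.4) we obtain
$$\mathcal D\ge2.91\|h\|^2.\tag{3.16}$$

*Step 3: the bounds on $f_1$ and $f_2$.* We claim that
$$\|f_1\|^2<0.71,\qquad\|f_2\|^2<0.62,\qquad\int f_1f_2<0.39.\tag{3.17}$$

By (3.3), $|2J_1-U'|\le\theta U'$ with $\theta=3-2\sqrt2$. Hence $|f_2|<0.531$ by (3.4). Changing variables to $r$ and using $x\le-(\ln r)/k$, we get
$$\|f_2\|^2\le\theta^2\int_0^1r\left(4-24\ln r+36\sqrt2\,\ln^2r\right)dr=\theta^2(8+9\sqrt2)<0.62.$$

Next, (3.3) gives $J_2\ge0.26\,U'$. It also gives
$$(1+b)U'-(2+b)J_2\ge\frac{rk\,(k+b(1+k))}{2+k}\ge(0.63+2.67x)e^{-x}.$$
Thus
$$F_-\le f_1\le e^{-x}\big[(1.22+4.44x)U'-0.25-1.5x\big],\tag{3.18}$$
and $f_1\le F_+$ on $(0,1)$, where
$$F_-=(0.63+2.67x)e^{-2x}-(0.25+1.5x)e^{-x},$$
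$$F_+=(1.22+4.44x)e^{-2x}-(0.25+1.5x)e^{-x}.$$
Elementary integration, with coefficients rounded to five decimals, gives
$$\int_0^1F_+^2=0.60317-3.40625e^{-2}+11.20333e^{-3}-11.76625e^{-4}<0.485,$$
$$\int_1^\infty F_-^2=3.40625e^{-2}-6.58167e^{-3}+4.04665e^{-4}<0.208.$$

The function $e^xF_-$ is concave on $[0,1]$, positive at $0$ and $0.6$, and greater than $-0.54$ at $1$. So $F_-\ge-0.75(x-0.6)_+$ on $[0,1]$, and
$$\int_0^1f_1^2<0.485+0.012=0.497.$$

For $x\ge1$, insert $U'\le1/(ex)$ in the bracket in (3.18). The resulting function is decreasing, is less than $0.333$ at $1$, and is negative at $1.2$. So $f_1<0.123$ on $[1,1.2]$ and $f_1<0$ beyond. It follows that
$$\int_1^\infty f_1^2<0.208+0.2(0.123)^2<0.212.$$

Finally, $f_2\ge0$ on $x\ge1$ by (3.5). Hence
$$\int f_1f_2\le0.531\left(\sqrt{0.497}+0.2\cdot0.123\right)<0.39.$$
This proves (3.17).

*Step 4: negativity of $S_0$.* We have $P^2=2\sigma^2+2(p_+-\sigma)^2$, $d\ge1$ and $J_2(0)\le\frac13$. Completing the square in $p_+$ gives
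$$\mathcal M\ge3\Big(p_+-\frac{2\sigma+\kappa}3\Big)^2+\tfrac13\kappa^2-2\left(\tfrac23-J_1(0)\right)\kappa\sigma+\tfrac53\sigma^2.$$
Also $2\int hf\le2.9\|h\|^2+\|f\|^2/2.9$ for any $f\in L^2$. Combining this with (3.15)–(3.17) yields
$$-S_0\ge0.01\|h\|^2+3\Big(p_+-\frac{2\sigma+\kappa}3\Big)^2+0.088\kappa^2-2\mu\kappa\sigma+1.45\sigma^2,$$
where $\mu=\frac23-J_1(0)+\frac1{2.9}\int f_1f_2$. By (3.5), (3.17) and the Cauchy–Schwarz inequality, $-0.07<\mu<0.345$. Therefore
$$\mu^2<0.12<0.088\cdot1.45.$$
Since $\|p\|^2=\|h\|^2+\kappa^2/2$, we conclude that $S_0\le-2c_0(P^2+\|p\|^2)$ for some $c_0>0$.

*Step 5: a bounded weight.* Substitute $p=e^{\alpha x/2}\tilde p$ in $S_\alpha$. This gives a bounded quadratic form in $(p_-,p_+,\tilde p)\in\mathbb R^2\times L^2$, which depends continuously on $\alpha\in[0,\frac12]$ in operator norm. Indeed, $e^{-\alpha x/2}Re^{\alpha x/2}$ has the convolution kernel $e^{-(1-\alpha/2)t}$, which is continuous in $\alpha$ in $L^1$. The other $\alpha$-dependent coefficients are continuous in $L^2\cap L^\infty$, because $b\le1+6x$ and $U'\le e^{-x/\sqrt2}$. The lemma follows for small $\alpha>0$. ∎

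### 3.5. Proof of Theorem 2

Fix $\alpha$ as in Lemma 4, and put $E=\int_0^\infty e^{-\alpha x}p^2$.

*Orbital stability.* We claim that there are $\delta_0,c_1>0$ such that, if $\delta\le\delta_0$ on $[0,T]$, then
$$\mathcal L'\le-c_1\Big(P^2+E+\int_{-\infty}^0W'p^2\Big)\qquad(1\le t\le T).\tag{3.19}$$
We distinguish two cases, according to a small constant $\eta$.

Suppose first that $P\le\eta$. We have $|z|\le C\delta$ and $z(0)^2\le CE$, and $R$ is bounded on $L^1(e^{-\alpha x}dx)$ and $L^2(e^{-\alpha x}dx)$. Lemma 2 gives $p\le\eta+C\delta^{2/3}$ on $x>0$, which bounds $\int p^3\,db$ from above. Thus
$$\mathcal N\le C(\eta+\delta^{2/3})(P^2+E).$$
Fix $\eta$ small, and then take $\delta_0$ small. Lemmas 3 and 4 give (3.19), since $\int_{-\infty}^0W'p^2\le2\int_{-\infty}^0W'(p-\sigma)^2+P^2$.

Suppose now that $P>\eta$. By Lemma 2, $p$ and $\sigma$ are bounded. The two terms $\sigma^2\int W'$ in (3.14) cancel. Every remaining term that does not depend on the traces alone is $O(\delta)$, so
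$$\mathcal L'\le\mathcal B-ap_+^2+C\delta,\qquad a=d+\tfrac12p_--\tfrac16p_+.$$
By (3.6), $a\ge p_+/3$. By Lemma 2, $p_+\ge-3d/2$ if $\delta_0$ is small. If $a<0$, then $p_+<0$ and $p_-<-2d$. In that case $p_+^2\le\frac9{25}P^2$, and
$$-ap_+^2\le\tfrac d2p_+^2\le\tfrac{9d}{50}P^2.$$
Whatever the sign of $a$, (3.10) gives $\mathcal L'\le-\frac d7P^2+C\delta$. This implies (3.19) when $\delta_0$ is small compared with $\eta^2$.

By (3.11), $\delta\le C\delta(0)$ on $[0,1]$. If $\delta\le\delta_0$ on $[0,T]$ with $T\ge1$, then (3.19) gives $\delta(T)\le C\delta(0)$. Then (3.11) gives $\delta\le C\delta(0)$ on $[T,T+1]$, with constants independent of $T$. For small $\varepsilon$, induction shows that (3.19) holds for all $t\ge1$. Integrating (3.11) on $[0,1]$ and (3.19) on $[1,\infty)$ proves (2.3), because $\sigma^2\le P^2/2$.

*Local convergence.* Let $\rho\ge0$ be smooth, with compact support in $(0,\infty)$. If $d>1$, then $W'>0$ on $(-\infty,0)$, and we also allow compact support there. By (3.19), $I(t)=\int\rho p^2$ is integrable in time. By (3.9), $I'\le C_\rho$ for $t\ge1$. Hence $I(t)\to0$. Since $p$ is bounded for $t\ge1$, it tends to zero in $L^2(0,N)$ for every $N$, and in $L^2(-N,N)$ if $d>1$.

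*The tails.* We use moving weights, as in the monotonicity argument of Martel and Merle [16]. Let $\chi(x)=(1+e^{-\lambda x})^{-1}$ with $\lambda$ small, and take
$$\rho(t,x)=\chi\big(\pm x-N-\nu(T-t)\big).$$
For the upper sign put $\nu=d/8$. For the lower sign assume $d>9/8$ and put $\nu=(d-\frac98)/8$. Below, $\chi'$ has the same argument as $\chi$ in $\rho$.

The quadratic form $\int(s^2-s_x^2)$ has symbol $(1-\omega^2)/(1+\omega^2)^2\in[-\frac18,1]$. Since $|\chi''|\le\lambda\chi'$, Young's inequality gives
$$\big\|\sqrt{\chi'}\,K*p-K*(\sqrt{\chi'}\,p)\big\|\le C\lambda\big\|\sqrt{\chi'}\,p\big\|,$$
and the same bound holds with $K'$. For small $\lambda$ it follows that
$$-\left(\tfrac18+\nu\right)\int\chi'p^2\le\int\chi'(s^2-s_x^2)\le(1+\nu)\int\chi'p^2.$$

Choose $N_0\ge1$ so that $|W-W(\pm\infty)|\le\nu$ on $\pm x\ge N_0$. By Lemma 2, $|p|\le\nu$ there if $\varepsilon$ is small. Also $|\sigma|\le\nu+C\sigma^2$. In (3.9), the resulting coefficient of $\chi'p^2$ on this region is at most
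$$-8\nu+5\nu+C\sigma^2.$$
The region $\pm x<N_0$ and the term containing $W'$ contribute at most $Ce^{-\lambda(N+\nu(T-t))}$. Finally, $\mathcal B\le0$. For $1\le t_0\le T$ we conclude that
$$\frac12\int_{\pm x\ge N}p(T)^2\le\int\rho(t_0)p(t_0)^2+C\int_{t_0}^\infty\sigma^2\,dt+Ce^{-\lambda N}.$$
The first term on the right tends to zero as $T\to\infty$, by dominated convergence. Letting $t_0\to\infty$ afterwards gives
$$\limsup_{T\to\infty}\int_{\pm x\ge N}p(T)^2\le Ce^{-\lambda N}.$$
Together with local convergence, this proves statements 1–3. ∎

## 4. Conclusion

The entropy fronts of the Fornberg–Whitham equation are the waves (2.1)–(2.2), and all of them are orbitally stable in $L^2$. This includes the weak fronts, from which dispersive waves can escape to the left. Small perturbations decay on every right half-line when $A-B>2$, and on the whole line when $A-B>9/4$. We have not proved a decay rate or convergence of the shift, and we leave open convergence in $L^2(\mathbb R)$ for $2\le A-B\le9/4$.
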